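\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{S}}
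\newcommand{\ct}{\mathcal{T}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\Sbar}{\overline{\mathcal{S}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\xa}{\mathfrak{a}}
\newcommand{\xm}{\mathfrak{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\title{Multiple roots of arbitrary order on quasi-stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14D23, 14G17}
\keywords{higher spin curves, compactification, roots of line bundles, Arf invariant}

\begin{document}

\begin{abstract}
We compactify the moduli space of curves with roots of arbitrary orders of $m$ line bundles, using line bundles on a single quasi-stable curve as limits. The compactification is proper and flat over $\Z$. It is a smooth Deligne--Mumford stack away from the primes dividing the orders, and this restriction is necessary. For roots of twisted powers of the canonical bundle we classify the irreducible and the connected components, in every positive genus and every characteristic, by a generalized Arf invariant. This extends the results of Sert\"oz on square roots in characteristic not two.
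\end{abstract}

\maketitle

\section{Introduction}

A smooth plane cubic has nine flexes, and the line through two of them passes through a third. A smooth plane quartic has $28$ bitangents, and a triple of them is of one of two kinds according to whether its six points of contact lie on a conic. Both statements concern several roots of a line bundle on one curve: cube roots of $\co(1)$ in the first case, square roots of the canonical bundle in the second. To study such configurations by degeneration, one needs a compact moduli space of curves with a tuple of roots, and one needs to know its components.

For square roots in characteristic not two, Sert\"oz~\cite{Ser} supplies both. Building on Cornalba~\cite{Cor}, he shows that tuples of square roots degenerate to line bundles on one quasi-stable curve and that these limits form a smooth proper stack. He also classifies its components in the case of the canonical bundle. For higher orders, quasi-stable curves have behaved less well. Already for a single root, the space of Caporaso, Casagrande and Cornalba~\cite{CCC} is not normal in general. Smoothness has been reached by changing the limiting objects, either to nets of roots~\cite{Jar2,Per,APS} or to line bundles on stacky curves~\cite{AJ,Chi,FJR}. Stacky curves~\cite{AOV2} and logarithmic line bundles~\cite{HO} also give flat compactifications in all characteristics.

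We show here that ordinary line bundles on one quasi-stable curve suffice for any number of roots, of any orders, over any base. We then determine the components of the resulting spaces, including in the characteristics that divide the orders.

\subsection{Idea of the construction and main results}

Fix positive integers $r_1,\dots,r_m$ and put
\[
r=r_1\cdots r_m,\qquad G=\Z/r_1\oplus\dots\oplus\Z/r_m .
\]
Given line bundles $N_1,\dots,N_m$ on a curve, we wish to degenerate tuples $(L_i,\alpha_i\colon L_i^{r_i}\xrightarrow{\sim}N_i)_{i=1}^m$. Throughout, exponents on line bundles are tensor powers.

In~\cite{CCC} a limit root has degree one on each exceptional component $E$, and $\alpha$ vanishes to some orders $u$ and $v$ on the two branches meeting $E$. The smoothing parameters of the two nodes on $E$ then satisfy $t_1^u=t_2^v$. This causes two problems: the equation is singular unless $u=1$ or $v=1$, and different roots require different ratios $u:v$.

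We solve both by allowing the roots to have higher degree on $E$. The curve carries one auxiliary map $\varphi\colon M\to\co$, which vanishes to orders $h-1$ and $1$ on the two branches, for a suitable $h$. Near $E$, each $\alpha_i$ is required to be a power of $\varphi$. The equation becomes $t_1^{h-1}=t_2$, which is smooth. We call these objects \emph{multiple limit roots} (Definition~\ref{def:root}). We write $\Sbar$ for their moduli stack and $\cs\subset\Sbar$ for the open part lying over smooth curves.

\begin{theorem}\label{thm:main}
Let $\mathcal C\to\cm$ be a family of nodal curves over an arbitrary algebraic stack. Let $N_1,\dots,N_m$ be line bundles on $\mathcal C$, with the relative degree of $N_i$ divisible by $r_i$.
\begin{enumerate}
\item The stack $\Sbar$ is algebraic. The map $\Sbar\to\cm$ is proper, surjective, quasi-finite, flat and a local complete intersection, and its stabilizers are finite and linearly reductive. If the smooth curves are dense in $\cm$, then $\cs$ is dense in $\Sbar$.
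\item If $\mathcal C\to\cm$ is the universal curve over $\Mbar_{g,n}$, then over $\Z[1/r]$ the stack $\Sbar$ is a smooth and proper Deligne--Mumford stack. Its boundary has normal crossings and its coarse space is projective.
\item If moreover $n=0$ and the $N_i$ are powers of the dualizing sheaf, then the fiber of $\Sbar$ over every prime dividing $r$ is singular.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of~\cite{Ser} is the case $r_i=2$, $N_i=N$ over $\Z[1/2]$; see Remark~\ref{rem:sertoz}. The existence of \emph{some} compactification with the properties in (1) and (2) is known from the theory of stacky curves. What is new there is the modular description by quasi-stable curves. Our proofs do not use stacky curves, and we do not compare the two stacks.
\end{remark}

We turn to the components. Take $\cm=\Mbar_{g,n}$ with $g\ge1$ and markings $z_1,\dots,z_n$, and let
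\begin{equation}\label{eq:N}
N_i=\omega^{\kappa_i}\Big(\sum_j a_{ij}z_j\Big),\qquad r_i\mid\deg N_i .
\end{equation}
If $g=1$ we take $\kappa_i=0$, as $\omega$ is trivial on a smooth curve of genus one. Regard $\kappa=(\kappa_i)_i$ and $\gamma_j=(a_{ij})_i$ as elements of $G$, and put
\[
G_0=\langle 2\kappa,\gamma_1,\dots,\gamma_n\rangle,\qquad A=G/G_0,\qquad J=\kappa\bmod G_0 .
\]
Thus $2J=0$. For any finite abelian group $B$ and any $J\in B$ with $2J=0$, define
\[
W(B,J)=(B\otimes B)/\langle x\otimes(x+J): x\in B\rangle .
\]
This is the group in which our Arf invariant takes its values. To $\xa\in W(B,J)$ we attach an integer $g(B,\xa)$, given explicitly by the ranks of the reductions of $\xa$ modulo primes (Definition~\ref{def:genus}).

\begin{theorem}\label{thm:components}
Let $k$ be an algebraically closed field of any characteristic $p\ge0$. Write $A=A'\oplus A_p$, where $A_p$ is the $p$-primary part (zero if $p=0$), and let $J'$ be the component of $J$ in $A'$. The irreducible components of $\Sbar_k$ are in bijection with the triples $(B,\xa,B_p)$, where
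\begin{itemize}
\item $B\subset A'$ is a subgroup containing $J'$,
\item $\xa\in W(B,J')$ satisfies $g(B,\xa)\le g$,
\item $B_p\subset A_p$ is a subgroup generated by at most $g$ elements.
\end{itemize}
Two irreducible components lie in the same connected component if and only if they have the same $(B,\xa)$. For $g\ge m$ the conditions involving $g$ are vacuous, and the number of connected components is
\[
\sum_{J'\in B\subset A'}\epsilon(B)\,\big|\ext B\big|,\qquad
\epsilon(B)=\begin{cases}1& J'\in2B,\\ 2& J'\notin 2B.\end{cases}
\]
\end{theorem}

Several special cases were known. For $p\nmid r$, a single higher spin structure is treated in~\cite{Jar2} (see also~\cite{NP,RW}), and tuples of theta characteristics in~\cite[\S7]{Ser}. For trivial $N_i$ and $p=0$, the completeness of the invariant amounts to the classification of free abelian group actions on surfaces by Edmonds~\cite{Edm}; see also~\cite{Vin}. For trivial $N_i$ and orders that are powers of $p$, the result follows from the monodromy theorem of Ekedahl~\cite{Eke}, which we use. The irreducibility of the effective theta characteristics in characteristic two appears in~\cite{Str}. Example~\ref{ex:spin} turns the algorithm of~\cite{Ser} for counting components into a closed formula.

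\subsection{Outline of the paper}

Section~\ref{sec:families} defines multiple limit roots. Section~\ref{sec:local} constructs \'etale charts for their moduli stack, and Section~\ref{sec:fundamental} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:components} is proved in Section~\ref{sec:components}. The computation at a node on which the charts rest is in Appendix~\ref{app}.

\section{Families of multiple limit roots}\label{sec:families}

A \emph{nodal curve} over a scheme $T$ is a proper, flat, finitely presented algebraic space over $T$ whose geometric fibers are connected curves with at worst nodes.

\subsection{Synchronized destabilizations}

\begin{definition}\label{def:model}
Let $R$ be a ring, $\tau\in R$ and $h\ge2$. The \emph{standard model of index $h$} is the closed subscheme $Z$ of the projective line over $\Spec R[x,y]/(xy-\tau^h)$ given by
\[
xs_0=\tau s_1,\qquad ys_1=\tau^{h-1}s_0,
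\]
together with the map $\varphi\colon\co_Z(h)\to\co_Z$ defined by $\varphi(s_1^h)=x^{h-1}$ where $s_1\ne0$, and by $\varphi(s_0^h)=y$ where $s_0\neq0$.
\end{definition}

With $s=s_0/s_1$, the two charts of $Z$ are the nodes $xs=\tau$ and $ys^{-1}=\tau^{h-1}$. The two formulas for $\varphi$ agree because $s^hx^{h-1}=y$. Away from $x=y=0$, both $\varphi$ and the projection of $Z$ are isomorphisms.

Over a point where $x=y=\tau=0$, the fiber of $Z$ is a projective line, the \emph{exceptional component}. The map $\varphi$ vanishes on it. On the branch with parameter $x$, which we call the \emph{first branch}, $\varphi$ vanishes to order $h-1$. On the other branch it vanishes to order $1$. For $h=2$ the model is symmetric, and either branch may be called the first.

\begin{definition}\label{def:destab}
A \emph{synchronized destabilization} of a nodal curve $C/T$ consists of a morphism of nodal curves $\pi\colon X\to C$ over $T$, a line bundle $M$ on $X$, and a map $\varphi\colon M\to\co_X$. We require that, \'etale locally on $T$ and on $C$, either $\pi$ and $\varphi$ are isomorphisms, or $(X,M,\varphi)$ is the pullback of a standard model along an \'etale map to $\{xy=\tau^h\}$.
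\end{definition}

If $C$ is stable, with or without markings, then $X$ is quasi-stable. The index of an exceptional component $E$ is $\deg_EM$.

We have $\pi_*\co_X=\co_C$, and a function on $C$ that vanishes on the smooth locus of $C\to T$ is zero. This gives the following rigidity statement.
\begin{itemize}
\item[($*$)] Let $U$ be \'etale over $C$. Two isomorphisms between a given pair of line bundles on $\pi^{-1}U$ that agree off the exceptional components are equal.
\end{itemize}

\subsection{Multiple limit roots}

Represent the elements of $G$ by vectors $w$ with $0\le w_i<r_i$, and order them lexicographically. A \emph{weight} is a non-zero $w\in G$ with $w\le -w$. If $2w\ne0$, exactly one of $\pm w$ is a weight.

\begin{definition}\label{def:root}
A \emph{multiple limit root} of $(N_1,\dots,N_m)$ on $C/T$ is a synchronized destabilization $(\pi\colon X\to C,M,\varphi)$, together with line bundles $L_i$ on $X$ and maps $\alpha_i\colon L_i^{r_i}\to\pi^*N_i$, subject to two conditions.
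\begin{enumerate}
\item Each $\alpha_i$ is an isomorphism off the exceptional components.
\item For each exceptional component $E$ of a geometric fiber there is a weight $w$, whose order in $G$ is the index $h$ of $E$, such that over an \'etale neighbourhood of $\pi(E)$ each $\alpha_i$ factors as
\[
L_i^{r_i}\xrightarrow{\ \sim\ }\pi^*N_i\otimes M^{w_i}\xrightarrow{\ 1\otimes\varphi^{w_i}\ }\pi^*N_i .
\]
\end{enumerate}
An isomorphism of multiple limit roots consists of an isomorphism of the curves $X$ over $C$ and isomorphisms of the bundles $M$ and $L_i$, compatible with $\varphi$ and the $\alpha_i$. The stack $\Sbar\to\cm$ assigns to $T\to\cm$ the groupoid of multiple limit roots on $\mathcal C_T$.
\end{definition}

We have $\deg_EL_i=hw_i/r_i$, so the weight is determined by $E$. The factorization in (2) is unique by ($*$). On a smooth curve, a multiple limit root is just a tuple of roots.

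\begin{example}
Take $m=1$ and $r=5$. The weights are $1$ and $2$, and $h=5$. For weight $2$ the root has degree $2$ on $E$, and $\alpha$ vanishes to orders $8$ and $2$. In~\cite{CCC} the same degeneration is represented with orders $3$ and $2$, which produces a cusp.
\end{example}

\begin{remark}\label{rem:sertoz}
Suppose $r_i=2$ and $N_i=N$ for all $i$, and that $2$ is invertible. Then $h=2$ always, and $\pi^*N\otimes M$ with its maps to the $L_i^2$ is the synchronization data of~\cite[\S2.3]{Ser}. The local form required in Definition~\ref{def:destab} is then automatic, since the standard model of index $2$ is the projectivization of the universal root computed in~\cite[Appendix~A]{Ser}.
\end{remark}

\begin{remark}
For $h\ge3$ it is not enough to impose Definition~\ref{def:destab} on geometric fibers. Over $k[\varepsilon]/(\varepsilon^2)$, with $\tau=0$, one could replace $x^{h-1}$ by $x^{h-1}+\varepsilon x^{h-2}$, which moves a zero of $\varphi$ off the node. Jarvis imposes local conditions for a similar reason~\cite{Jar1}. Pairs $(M,\varphi)$ on curves with rational bridges are also studied, for another purpose, in~\cite{HLHIS}, where the same phenomenon is noted.
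\end{remark}

\section{Local analysis}\label{sec:local}

The definition of $\Sbar$ commutes with base change. To prove Theorem~\ref{thm:main}(1) we may therefore take for $\cm$ the stack of all nodal curves with $m$ line bundles whose degrees are divisible by the $r_i$. This stack is smooth over $\Z$, and the smooth curves are dense in it. The assertions are smooth local on $\cm$, so we work with a curve $C/T$ over an affine scheme $T$ that is smooth over $\cm$.

\subsection{The charts}

Fix a geometric point of $T$, and let $\ce$ be the set of nodes of its fiber. After replacing $T$ by an affine \'etale neighbourhood, we may assume the following. The singular locus of $C\to T$ is a disjoint union of closed subspaces $\Sigma_e$, $e\in\ce$. There are functions $t_e$ on $T$ and \'etale maps
\[
C\longleftarrow U_e\longrightarrow\{x_ey_e=t_e\}
\]
under which the locus $x_e=y_e=0$ in $U_e$ maps isomorphically onto $\Sigma_e$ and onto $\{t_e=0\}$.

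A \emph{type} $\bw$ consists of a subset $\ce'\subset\ce$ and, for each $e\in\ce'$, a weight $w_e$ and a choice of one of the two coordinates. We name the chosen coordinate $x_e$, and write $h_e$ for the order of $w_e$. There are finitely many types. Consider the root stack
\begin{equation}\label{eq:R}
\cR_\bw=\Big[\Spec\co_T[\lambda_e^{\pm1},\tau_e]_{e\in\ce'}/(\tau_e^{h_e}-\lambda_et_e)\ \Big/\ \mathbb G_m^{\ce'}\Big],
\end{equation}
where $\rho\in\mathbb G_m$ acts on the $e$-th pair by $(\lambda,\tau)\mapsto(\rho^{h_e}\lambda,\rho\tau)$.

Over $U_e$, take the standard model of index $h_e$ in the coordinates $x_e$ and $\lambda_ey_e$. It is equivariant for $s_0\mapsto\rho s_0$, and it is trivial away from $\Sigma_e$. These models therefore glue to a synchronized destabilization $X$ over $\cR_\bw$. Its line bundle is $M=\bigotimes_eM_e$, where $M_e$ is trivialized away from $\Sigma_e$. Put
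\[
P_i=\pi^*N_i\otimes\bigotimes_{e\in\ce'}M_e^{w_{e,i}},
\]
and let $\cy_\bw\to\cR_\bw$ be the stack of tuples $(L_i,\ L_i^{r_i}\xrightarrow{\sim}P_i)_{i=1}^m$ on $X$. Composing with the natural maps $P_i\to\pi^*N_i$ gives a morphism $\cy_\bw\to\Sbar_T$.

\begin{lemma}\label{lem:Y}
The stack $\cy_\bw$ is algebraic. The map $\cy_\bw\to\cR_\bw$ is of finite type, quasi-finite, flat and a local complete intersection. It is \'etale where $r$ is invertible.
\end{lemma}

\begin{proof}
The relative Picard space of $X$ is smooth. On each geometric fiber, its identity component is semi-abelian and its component group is torsion-free. Hence multiplication by $r_i$ is flat with finite fibers, and \'etale where $r_i$ is invertible. Being a map between smooth spaces over the base, it is a local complete intersection. The preimage of $P_i$ is a torsor under $\Pic^0[r_i]$ over its open image in the base, so it is of finite type. Finally, $\cy_\bw$ is a $\prod\bmu_{r_i}$-gerbe over the fiber product of these preimages.
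\end{proof}

\subsection{The moduli space is algebraic}

\begin{proposition}\label{prop:charts}
The stack $\Sbar_T$ is algebraic, with separated diagonal of finite type. The maps $\cy_\bw\to\Sbar_T$ are representable, \'etale and jointly surjective. They induce isomorphisms on the automorphism group schemes of geometric points.
\end{proposition}

\begin{proof}
Multiple limit roots satisfy \'etale descent and commute with filtered colimits of rings. An isomorphism between two of them is an isomorphism of nodal curves together with isomorphisms of line bundles, subject to closed conditions. So the diagonal is representable, separated and of finite presentation.

Let $R$ be an Artinian local ring over $T$ with algebraically closed residue field. Call an object over $R$ \emph{compatible with $\bw$} if its closed fiber is destabilized exactly at the nodes lying on some $\Sigma_e$ with $e\in\ce'$, and has weight $w_e$ and first branch $x_e$ there. Every object is compatible with some type.

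We claim that $\cy_\bw(R)$ is equivalent to the groupoid of objects compatible with $\bw$. By \'etale gluing, a synchronized destabilization of $C_R$ is determined by its restrictions to the strictly henselian local rings at the nodes, and so is an isomorphism between two of them. By Lemma~\ref{lem:model}, those with the prescribed indices and first branches form the groupoid $\cR_\bw(R)$. An index $e$ for which $t_e$ is a unit in $R$ contributes nothing on either side. By Definition~\ref{def:root} and ($*$), giving the maps $\alpha_i$ is the same as giving isomorphisms $L_i^{r_i}\to P_i$. This proves the claim.

The claim gives joint surjectivity and the statement on automorphisms, and hence representability. Compatibility depends only on the closed fiber, so the infinitesimal criterion shows that $\cy_\bw\to\Sbar_T$ is \'etale. Smooth charts of the $\cy_\bw$ now form a smooth cover of $\Sbar_T$.
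\end{proof}

\begin{corollary}\label{cor:flat}
The map $\Sbar_T\to T$ is of finite type, quasi-finite, flat and a local complete intersection. The automorphism group scheme of a geometric point is an extension of a subgroup of $\prod_e\bmu_{h_e}$ by $\prod_i\bmu_{r_i}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:R}, the map $\cR_\bw\to T$ has the listed properties, and its stabilizers are contained in $\prod_e\bmu_{h_e}$. Apply Lemma~\ref{lem:Y} and Proposition~\ref{prop:charts}.
\end{proof}

\section{Fundamental properties of the moduli of multiple roots}\label{sec:fundamental}

\subsection{Properness}

\begin{proposition}\label{prop:proper}
The map $\Sbar_T\to T$ is proper.
\end{proposition}

\begin{proof}
The map is of finite type and quasi-separated, and $\cs_T$ is dense by flatness. It is then enough to check the valuative criteria for discrete valuation rings whose generic point maps to $\cs_T$ \cite[Tags 0E95, 0CQM]{Stacks}.

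So let $C$ be a nodal curve with smooth generic fiber over a discrete valuation ring $R$, and let $(L_i^\circ,\alpha_i^\circ)$ be roots of the $N_i$ on the generic fiber. We must show that they extend to a multiple limit root after enlarging $R$, and that the extension is unique up to unique isomorphism. Since the diagonal is separated, flat descent allows us to enlarge $R$ for the second statement too. We take $R$ complete with algebraically closed residue field.

Let $Y\to C$ be the minimal resolution. Over a node $xy=t_e$, where $t_e$ has valuation $n_e$, we get a chain $Y_0,\dots,Y_{n_e}$ whose two ends are the branches of the node. Extend $L_i^\circ$ to a line bundle $L_i'$ on $Y$. Then $\alpha_i^\circ$ identifies $(L_i')^{r_i}$ with $N_i(-F_i)$ for a vertical divisor $F_i$. Every vertical divisor congruent to $F_i$ modulo $r_i$ arises from exactly one extension. The multiplicities of $(F_1,\dots,F_m)$ therefore define a $G$-valued function $f$ on the components of the special fiber, which depends only on the generic roots.

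After a base change with ramification index $r$, the function $f$ vanishes on the components coming from $C$. Since $N_i$ has degree zero on the inserted curves, we have $f(Y_{j-1})-2f(Y_j)+f(Y_{j+1})=0$ for $0<j<n_e$. Numbering each chain from a suitable end, we obtain
\begin{equation}\label{eq:slope}
f(Y_j)=-jw_e,\qquad n_ew_e=0,
\end{equation}
where $w_e$ is zero or a weight. The end is unique unless $2w_e=0$.

A standard model of index $h$ with first branch $Y_0$ exists at this node exactly when $h\mid n_e$. It is obtained from $Y$ by contracting all the inserted curves except $Y_{n_e/h}$. Its map $\varphi$ vanishes along $Y_j$ to order
\begin{equation}\label{eq:tent}
\min\big((h-1)j,\ n_e-j\big)\equiv-j\pmod h .
\end{equation}

\emph{Existence.} At each node with $w_e\neq0$, take this model with $h$ equal to the order of $w_e$. We obtain $X$ and line bundles $P_i$ as in Section~\ref{sec:local}. By~\eqref{eq:slope} and~\eqref{eq:tent}, the pullback of $P_i$ to $Y$ is $N_i(-F_i')$ with $F_i'\equiv F_i$ modulo $r_i$. Choose the extension $L_i'$ for which $F_i=F_i'$. It has degree zero on every curve contracted by $Y\to X$. As $X$ has rational singularities, $L_i'$ descends to a line bundle $L_i$ on $X$ \cite[Theorem~12.1]{Lip}, and $L_i^{r_i}\simeq P_i$. This is the required extension.

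\emph{Uniqueness.} Take any extension and pull it back to $Y$. By~\eqref{eq:tent}, its weights and first branches satisfy~\eqref{eq:slope}, so they are determined by $f$. They determine $X$ as a contraction of $Y$, and $M$ as an ideal sheaf on $X$. They also determine the divisors $F_i$, hence the pullbacks of the $L_i$ to $Y$, hence the $L_i$.
\end{proof}

\subsection{The primes dividing the orders}

\begin{proposition}\label{prop:singular}
Let $\cm=\Mbar_g$ and $N_i=\omega^{\kappa_i}$. If $k$ is algebraically closed of characteristic $p$ and $p\mid r$, then $\cs_k$ is not smooth.
\end{proposition}

\begin{proof}
Say $p\mid r_1$. The stack $\cs_k$ is a gerbe over the zero locus of
\[
\Phi\colon(C,L_1,\dots,L_m)\longmapsto(L_i^{r_i}\otimes\omega^{-\kappa_i})_{i=1}^m
\]
in a fiber product of $m$ universal Picard varieties. The ambient space is smooth of dimension $3g-3+mg$, and the zero locus has dimension $3g-3$. It suffices to find a zero at which $d\Phi$ does not surject onto $H^1(\co_C)^{\oplus m}$.

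Let $C$ be hyperelliptic, $z$ a Weierstrass point, and $\sigma$ a differential with divisor $(2g-2)z$. Put $L_i=\co(\kappa_i(2g-2)z/r_i)$, and let $s$ be the canonical rational section of $L_1$. Then $s^{r_1}\sigma^{-\kappa_1}$ trivializes $L_1^{r_1}\otimes\omega^{-\kappa_1}$.

Choose a point $z'\neq z$. As $C\setminus z'$ is affine, every first order deformation of $(C,L_1)$ is obtained by regluing the formal disc at $z'$. The regluing acts on functions by $1+\varepsilon\xi$ and multiplies $s$ by $1+\varepsilon u$, for a vector field $\xi$ and a function $u$ on the punctured disc. The first component of $d\Phi$ is then the class of $r_1u-\kappa_1\operatorname{Lie}_\xi(\sigma)/\sigma$. Its Serre pairing with $\sigma$ is
\[
\Res_{z'}\big(r_1u\,\sigma-\kappa_1\,d\langle\xi,\sigma\rangle\big)=0 .
\]
Hence $d\Phi$ is not surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

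Part (1) follows from Propositions~\ref{prop:charts} and~\ref{prop:proper} and Corollary~\ref{cor:flat}, with three additions. The stabilizers are linearly reductive because this class of finite group schemes is closed under subgroups and extensions~\cite{AOV1}. Over the universal base the image of $\Sbar$ is closed and contains the smooth curves, which gives surjectivity. Density holds because a flat map of finite presentation is open.

For (2), pull the charts back to $\Mbar_{g,n}$. The functions $t_e$ vanishing at a given point are part of a system of \'etale coordinates there~\cite{DM}. By~\eqref{eq:R}, the stack $\cR_\bw$ is then smooth over $\Z$ with normal crossings boundary. Over $\Z[1/r]$ the map $\cy_\bw\to\cR_\bw$ is \'etale. The stabilizers are \'etale as well, since each $h_e$ divides $r$. The coarse space is finite over that of $\Mbar_{g,n}$, and so it is projective.

Part (3) is Proposition~\ref{prop:singular}.\qed

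\section{Components of the moduli space of multiple roots}\label{sec:components}

We now work over $k$, in the setting of~\eqref{eq:N}. We first define the invariants. We then reduce the problem to the orbits of a symplectic group on quadratic maps, and finally classify these orbits.

\subsection{The generalized Arf invariant}

In this subsection $B$ is any finite abelian group, and $J\in B$ satisfies $2J=0$. Write $\{x,y\}$ for the class of $x\otimes y$ in $W(B,J)$. Polarizing the defining relation gives $\{x,y\}=-\{y,x\}$. The group $W(B,J)$ is the direct sum of the corresponding groups for the primary parts of $B$. For a prime $\ell$, its reduction modulo $\ell$ is $W(B/\ell B,J)$.

\begin{lemma}\label{lem:order}
The order of $W(B,J)$ is $|\ext B|$ if $J\in2B$, and $2\,|\ext B|$ otherwise.
\end{lemma}

\begin{proof}
Let $\widetilde W=(B\otimes B)/\langle x\otimes y+y\otimes x\rangle$. The maps $x\mapsto x\otimes x$ and $x\mapsto x\otimes(x+J)$ are homomorphisms $B/2B\to\widetilde W$, with cokernels $\ext B$ and $W(B,J)$. In $\widetilde W/2\widetilde W=\operatorname{Sym}^2(B/2B)$, a product of two non-zero vectors is non-zero. So the first map is injective, and the kernel of the second is generated by $J$.
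\end{proof}

A homomorphism $\chi\colon B\to\F_2$ with $\chi(J)=1$ induces a map $W(B,J)\to\F_2$, $\{x,y\}\mapsto\chi(x)\chi(y)$. Denote its value on $\xa$ by $F_\xa(\chi)$. Thus $F_\xa$ is a function on the set of all such $\chi$, a set which is empty if $J\in2B$.

\begin{definition}\label{def:genus}
For a prime $\ell$, let $b_\ell$ be the dimension of $B/(\ell B+\Z J)$. Let $\rho_\ell$ be the rank of the image of $\xa$ in the exterior square of this vector space. Let $c_\ell=1$ if $\ell=2$ and $F_\xa$ takes the value $1$ more often than $0$, and let $c_\ell=0$ otherwise. Define
\[
g(B,\xa)=\max_\ell\,\big(b_\ell-\rho_\ell/2+c_\ell\big).
\]
\end{definition}

Since $b_\ell+c_\ell\le\dim B/\ell B$, the integer $g(B,\xa)$ is at most the minimal number of generators of $B$.

Let $V$ be a product of symplectic modules $\Z_\ell^{2g}$, taken over a set of primes containing the divisors of $|B|$. Denote the pairing by $x\cdot y$. A \emph{quadratic map} is a map $q\colon V\to B$ with
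\[
q(x+y)=q(x)+q(y)+(x\cdot y)J .
\]
It is determined by its values on a basis, and these can be prescribed freely. Call $q$ \emph{full} if its values together with $J$ generate $B$. For a symplectic basis with $a_t\cdot b_t=1$, put
\[
\Arf(q)=\sum_{t=1}^g\{q(a_t),q(b_t)\}\in W(B,J).
\]

\begin{lemma}\label{lem:arf}
The element $\Arf(q)$ does not depend on the symplectic basis.
\end{lemma}

\begin{proof}
The finite quotients $\Sp_{2g}(\Z/\nu)$ are generated by the transvections $x\mapsto x+(x\cdot v)v$. Such a transvection changes $q(x)$ to $q(x)+(x\cdot v)u$, where $u=q(v)+J$. Write $v=\sum(\xi_ta_t+\eta_tb_t)$ and $s=\sum\xi_t\eta_t$. Then $\sum(\xi_tq(a_t)+\eta_tq(b_t))=q(v)+sJ$. The sum defining $\Arf(q)$ therefore changes by
\[
-\{q(v)+sJ,u\}-s\{u,u\}=-(1+s)\{u+J,u\}=0.\qedhere
\]
\end{proof}

The following theorem is proved in Section~\ref{sec:orbits}.

\begin{theorem}\label{thm:orbits}
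The Arf invariant is a bijection from the set of $\Sp(V)$-orbits of full quadratic maps $V\to B$ onto $\{\xa\in W(B,J): g(B,\xa)\le g\}$.
\end{theorem}

\subsection{Roots and quadratic maps}\label{sec:dictionary}

By flatness, every irreducible component of $\Sbar_k$ dominates $\Mbar_{g,n}$. Adding a marking with all $a_{ij}=0$ replaces $\cs_k$ by a smooth fibration over it with irreducible fibers. In studying irreducible components we may therefore assume that $n\ge1$ and that the generic pointed curve has no automorphisms.

Let $K$ be the function field of $\cm_{g,n}\otimes k$, let $\Pi=\Aut(\bar K/K)$, and let $C/\bar K$ be the generic curve. Let $\ct$ be the set of isomorphism classes of tuples of roots on $C$. The irreducible components of $\Sbar_k$ correspond to the orbits of $\Pi$ on $\ct$.

Put $V=\varprojlim_\nu\Pic(C)[\nu]=V'\times V_p$. Here $V'=\prod_{\ell\ne p}\Z_\ell^{2g}$, and it is symplectic for the Weil pairing once we fix compatible primitive roots of unity in $k$. If $p>0$ then $C$ is ordinary and $V_p\simeq\Z_p^g$. If $p=0$ then $V_p=0$. The set $\ct$ is a torsor under $\bigoplus\Pic(C)[r_i]=V\otimes G$.

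\begin{proposition}\label{prop:dictionary}
There is a $\Pi$-equivariant bijection
\[
\ct/(V\otimes G_0)\ \xrightarrow{\ \sim\ }\ \{\text{quadratic maps }V'\to A'\text{ for }J'\}\times(V_p\otimes A_p),
\]
where $\Pi$ acts on the right through its action on $V$.
\end{proposition}

\begin{proof}
For $c,x\in\Z^m$ put $\langle c,x\rangle=\sum c_ix_i/r_i$. The character group $A^\vee$ consists of those $c$, taken modulo $\bigoplus r_i\Z$, for which $2\langle c,\kappa\rangle$ and all $\langle c,\gamma_j\rangle$ are integers. Choose a theta characteristic $\theta$ on $C$. For $(L_i)\in\ct$ and $c\in A^\vee$ define
\[
f_\theta(c)=\bigotimes_iL_i^{c_i}\otimes\theta^{-2\langle c,\kappa\rangle}\Big(-\sum_j\langle c,\gamma_j\rangle z_j\Big).
\]
By~\eqref{eq:N}, this does not depend on the representative of $c$. Hence $f_\theta\in\Hom(A^\vee,\Pic C)=V\otimes A$. The map $(L_i)\mapsto f_\theta$ is equivariant for $V\otimes G\to V\otimes A$, so it identifies $\ct/(V\otimes G_0)$ with $V\otimes A$. Twisting $\theta$ by the image of $v\in V$ in $\Pic(C)[2]$ changes $f_\theta$ by $v\otimes J$. Write $f_\theta=(f_\theta',f_{\theta,p})$.

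Suppose $p\ne2$, so that $J=J'$. Then $f_{\theta,p}$ does not depend on $\theta$. By Mumford~\cite{Mum}, the function $q_\theta(x)=h^0(\theta\otimes x)+h^0(\theta)\bmod2$ is a quadratic form on $\Pic(C)[2]$ whose polar form is the Weil pairing. It satisfies $q_{\theta\otimes v}(x)=q_\theta(x)+x\cdot v$. Therefore
\[
q(x)=q_\theta(x)J+x\cdot f'_\theta
\]
is a quadratic map that does not depend on $\theta$. The pair $(q,f_{\theta,p})$ gives the bijection, and it is equivariant because it involves no choices.

Suppose $p=2$, so that $J'=0$. The divisor of a non-zero exact differential is even, and half of it defines a canonical theta characteristic~\cite{Mum}, which is fixed by $\Pi$. Use this $\theta$, and put $q(x)=x\cdot f'_\theta$.
\end{proof}

\subsection{The monodromy action}

\begin{lemma}\label{lem:linear}
The image of $\Pi$ in $\Aut(V)$ is $\Sp(V')\times\GL(V_p)$.
\end{lemma}

\begin{proof}
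The group $\Pi$ surjects onto $\Sp(V')$ by~\cite[\S5]{DM}, and onto $\GL(V_p)$ by~\cite{Eke}; see also~\cite{AP}. For $g=1$ both facts are due to Igusa; see~\cite{KM}. It remains to show, for $p>0$, that the kernel of the action on $V_p$ surjects onto $\Sp(V')$.

Let $R$ be the strictly henselian local ring of $\Mbar_{g,n}\otimes k$ at the generic point of the divisor of irreducible nodal curves. Let $I\subset\Pi$ be its inertia group. By the Picard--Lefschetz formula~\cite[Exp.~XV]{SGA7}, some element of $I$ acts on $V'$ as the transvection along a primitive vector. The conjugates of this transvection generate $\Sp(V')$ topologically. It therefore suffices to show that $I$ acts trivially on $V_p$.

Apply Theorem~\ref{thm:main}(1) over $R$ to a single root of order $p^\nu$ of the trivial bundle. The coarse space $Y$ is finite over $R$, and by flatness each of its connected components meets the generic fiber. The geometric generic fiber is $V_p/p^\nu V_p$, which has $p^{\nu g}$ points.

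Now count points of the special fiber. At the node there are $p^\nu$ options: no destabilization, or a weight together with a first branch. In each case the bundle $P_1$ has degree divisible by $p^\nu$ on every component. The normalization of the special curve is ordinary of genus $g-1$, so $P_1$ has $p^{\nu(g-1)}$ roots with distinct restrictions to it. Thus $Y$ has at least $p^{\nu g}$ closed points.

As $R$ is henselian, these points lie on distinct connected components of $Y$. Each component then contains exactly one geometric generic point, and this point is fixed by $I$.
\end{proof}

\begin{lemma}\label{lem:translations}
The image of $\Pi$ in the group of affine transformations of $\ct$ contains the translations by $V\otimes G_0$.
\end{lemma}

\begin{proof}
Let $U\subset\Mbar_{g,n}\otimes k$ be the open substack of curves of compact type, which we require to be ordinary if $p>0$. Let $\cj\to U$ be the Jacobian. Twisting $N_i(-(\deg N_i)z_1)$ by components of the reducible fibers gives it multidegree zero, and so defines a section $\sigma_i$ of $\cj$.

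The fiber product of the spaces $[r_i]^{-1}(\sigma_i)$ is a torsor under $\prod\cj[r_i]$. Its quotient by the connected part of this group is a finite \'etale cover of $U$ with geometric generic fiber $\ct$. Since $\Pi$ surjects onto $\pi_1(U)$, we may compute monodromy along curves mapping to $U$.

We use the following fact. If $D$ is a smooth projective curve and $D^\circ$ is a dense open subset, then the Abel--Jacobi map induces a surjection from $\pi_1(D^\circ)$ onto the Tate module $V(D)$ of its Jacobian~\cite[\S9]{Mil}. Suppose that along $D^\circ$ the Jacobian $\cj$ is constant and contains that of $D$ as a factor. Suppose also that $\sigma_i$ is a constant plus $\delta_i$ times the Abel--Jacobi map. Then the monodromy consists of the translations by $V(D)\otimes\delta$, where $\delta=(\delta_i)\in G$.

First fix a smooth curve in $U$ and let $z_j$ move on it. Here $\delta=\gamma_j$; this also holds for $j=1$, because $r_i\mid\deg N_i$. We obtain the translations by $V\otimes\gamma_j$.

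Next let $g\ge2$. Take a fixed curve $D$ of genus $g-1$ carrying all the markings, and attach a fixed elliptic curve at a moving point $x\in D$. Both curves are chosen ordinary if $p>0$. Then $\sigma_i$ is trivial on the elliptic curve, and on $D$ it equals
\[
\omega_D^{\kappa_i}\Big(2\kappa_ix+\sum_ja_{ij}z_j-(\deg N_i)z_1\Big).
\]
We obtain the translations by $V(D)\otimes2\kappa$. The translations in the image of $\Pi$ form a subgroup stable under the linear monodromy. By Lemma~\ref{lem:linear}, the conjugates of $V(D)$ span $V$, so this subgroup contains $V\otimes2\kappa$. For $g=1$ we have $\kappa=0$.
\end{proof}

\subsection{Orbits of quadratic maps}\label{sec:orbits}

We prove Theorem~\ref{thm:orbits}. Everything decomposes according to primes, so we assume that $B$ is an $\ell$-group and $V=\Z_\ell^{2g}$. If $\ell$ is odd then $J=0$. Put $\bar V=V/\ell V$, and recall that $\Sp(V)$ surjects onto $\Sp(V/\ell^\nu V)$ for all $\nu$.

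We use Witt's lemma: in a non-singular symplectic or quadratic space over a finite field, every isometry between two subspaces extends to the whole space~\cite[Chapter~3]{Wil}. The case $J\ne0$ of the next lemma is a reformulation of~\cite[\S\S7.4--7.5]{Ser}.

\begin{lemma}\label{lem:elementary}
Theorem~\ref{thm:orbits} holds if $\ell B=0$.
\end{lemma}

\begin{proof}
Write $b=b_\ell$ and $\rho=\rho_\ell$. Suppose first that $J=0$. A full quadratic map is a linear surjection. It corresponds to an injection $\iota\colon B^\vee\to\bar V$, defined by $\chi(q(x))=x\cdot\iota(\chi)$. The element $\Arf(q)\in\ext B$ is the pullback of the symplectic form along $\iota$. By Witt's lemma it determines the orbit. An alternating form of rank $\rho$ on a space of dimension $b$ embeds in $\bar V$ exactly when $2g\ge2b-\rho$.

Now let $\ell=2$ and $J\ne0$. The characters with $\chi(J)=1$ form an affine space under $U=(B/\Z J)^\vee$. The map $\xa\mapsto F_\xa$ surjects onto the polynomial functions of degree at most two on this space. By Lemma~\ref{lem:order} it is a bijection.

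Fix a point $\chi_0$ of the affine space. A full quadratic map $q$ is the same as a pair $(q_0,\iota)$, where $q_0=\chi_0\circ q$ is an $\F_2$-valued quadratic form and $\iota\colon U\to\bar V$ is an injection, defined as above. For $\xa=\Arf(q)$, the value $F_\xa(\chi)$ is the classical Arf invariant of $\chi\circ q$. Hence
\[
F_\xa(\chi_0+u)=\Arf(q_0)+q_0(\iota(u)).
\]
So $\xa$ records exactly the isometry class of $(\bar V,q_0)$ and the quadratic form $\psi=q_0\circ\iota$. By Witt's lemma it determines the orbit.

A given $\xa$ occurs if and only if $(U,\psi)$ embeds in a non-singular quadratic space of dimension $2g$ with Arf invariant $F_\xa(\chi_0)$. The polar form of $\psi$ has rank $\rho$. Any non-singular space containing $U$ contains a minimal one, of dimension $2b-\rho$, obtained by adjoining a dual of the radical. There are two cases.
\begin{itemize}
\item If $\psi$ is non-zero on the radical, a minimal space can have either Arf invariant. Here $F_\xa$ takes both values equally often.
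\item If $\psi$ vanishes on the radical, the Arf invariant of a minimal space is the more frequent value of $\psi$. It equals $F_\xa(\chi_0)$ unless $F_\xa$ is more often $1$, in which case one more plane is needed.
\end{itemize}
The condition is therefore $2g\ge2b-\rho+2c_2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $q,q'$ be full quadratic maps with $\Arf(q)=\Arf(q')$. Suppose they agree modulo $\ell^\nu B$ for some $\nu\ge1$. Then $q\circ\sigma^{-1}$ and $q'$ agree modulo $\ell^{\nu+1}B$ for some $\sigma\in\Sp(V)$.
\end{lemma}

\begin{proof}
We may assume $\ell^{\nu+1}B=0$. Write $B=\bigoplus\Z e_i$, where $e_1,\dots,e_s$ have order $\ell^{\nu+1}$ and the other generators have smaller order. For $i\le s$ let $\chi_i\colon B\to\Z/\ell^{\nu+1}$ be the $i$-th coordinate. Since $2J=0$, we have $\chi_i(J)=\ell^\nu\epsilon_i$ with $\epsilon_i\in\{0,1\}$, and $\epsilon_i=0$ if $\ell$ is odd.

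Fix a symplectic basis $a_t,b_t$. If $\ell=2$, let $q_0$ be the $\F_2$-valued quadratic form vanishing on this basis. If $\ell$ is odd, let $q_0=0$. We can write
\[
q(x)=q_0(x)J+\sum_i(x\cdot f_i)e_i,\qquad q'(x)=q_0(x)J+\sum_i(x\cdot f_i')e_i,
\]
with $f_i'=f_i+\ell^\nu d_i$ for $i\le s$ and $f_i'=f_i$ for $i>s$. The surjection $(\chi_1,\dots,\chi_s)\colon B\to\F_\ell^s$ kills $J$. As $q$ is full, the vectors $f_1,\dots,f_s$ are independent in $\bar V$.

For $i,j\le s$ consider the bilinear forms
\begin{align*}
\beta(x,y)&=\chi_i(x)\chi_j(y)-\chi_j(x)\chi_i(y),\\
\beta'(x,y)&=\ell^\nu\big(\epsilon_j\chi_i(x)\chi_i(y)+\epsilon_i\chi_j(x)\chi_j(y)\big).
\end{align*}
We have $\beta(x,x)=\beta'(x,J)=0$ and $\beta(x,J)=\beta'(x,x)=-\beta'(x,x)$. So $\beta+\beta'$ factors through $W(B,J)$. Its value on $\Arf(q)$ is $f_i\cdot f_j+\sum_t\beta'(q(a_t),q(b_t))$, and the last sum depends only on $q$ modulo $\ell B$. It follows that $f_i\cdot f_j\equiv f_i'\cdot f_j'$ modulo $\ell^{\nu+1}$, that is,
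\[
d_i\cdot f_j\equiv d_j\cdot f_i\pmod\ell\qquad(i,j\le s).
\]

Hence there is a symmetric bilinear form $S$ on $\bar V$ with $S(f_i,y)=d_i\cdot y$ for all $i\le s$ and all $y$. Define an endomorphism $Y$ of $\bar V$ by $Y(x)\cdot y=S(x,y)$. As $S$ is symmetric, $1+\ell^\nu Y$ is symplectic modulo $\ell^{\nu+1}$, and so it lifts to some $\sigma\in\Sp(V)$.

This $\sigma$ fixes $q_0$. It sends $f_i$ to $f_i'$ modulo $\ell^{\nu+1}$ for $i\le s$, and modulo $\ell^\nu$ for $i>s$. Thus $q\circ\sigma^{-1}=q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Injectivity follows from Lemma~\ref{lem:elementary}, applied to $B/\ell B$, and repeated use of Lemma~\ref{lem:lift}. The integer $g(B,\xa)$ depends only on the reduction of $\xa$ modulo $\ell$. By Lemma~\ref{lem:elementary}, the condition $g(B,\xa)\le g$ is therefore necessary.

Conversely, assume this condition. Lemma~\ref{lem:elementary} gives a full quadratic map to $B/\ell B$ with the required invariant. Lift it to a quadratic map $q\colon V\to B$, which is again full. Then $\xa-\Arf(q)\in\ell^\nu W(B,J)$ holds for $\nu=1$.

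Suppose it holds for some $\nu\ge1$. The elements $q(a_t)$, $q(b_t)$ and $J$ generate $B$, and $\ell J=0$. So we can write
\[
\xa-\Arf(q)=\ell^\nu\sum_t\big(\{x_t,q(b_t)\}+\{q(a_t),y_t\}\big)
\]
with $x_t,y_t\in B$. Add $\ell^\nu x_t$ to $q(a_t)$ and $\ell^\nu y_t$ to $q(b_t)$. The map stays full, and the error now lies in $\ell^{2\nu}W(B,J)$. After finitely many steps it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}

By Lemma~\ref{lem:translations}, the orbits of $\Pi$ on $\ct$ correspond to its orbits on $\ct/(V\otimes G_0)$. By Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:linear}, such an orbit is a pair consisting of
\begin{itemize}
\item an $\Sp(V')$-orbit of quadratic maps $q\colon V'\to A'$, and
\item a $\GL_g(\Z_p)$-orbit in $V_p\otimes A_p\simeq\Hom(\Z_p^g,A_p)$.
\end{itemize}
Let $B$ be the subgroup generated by $J'$ and the values of $q$, and let $\xa=\Arf(q)\in W(B,J')$. Theorem~\ref{thm:orbits} classifies orbits of the first kind by $(B,\xa)$. Any two surjections from $\Z_p^g$ onto a finite abelian $p$-group differ by an automorphism of $\Z_p^g$. So orbits of the second kind are classified by the image $B_p$. This proves the statement on irreducible components.

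If $p\nmid r$, then $\Sbar_k$ is smooth and its connected components are irreducible. Suppose $p\mid r$, and write $r_i=p^{\nu_i}r_i'$ with $p\nmid r_i'$. Let $\cs'$ be the stack of roots of orders $r_i'$ on smooth curves over $k$. It is smooth, and its components are indexed by the pairs $(B,\xa)$. The map $\cs_k\to\cs'$, $(L_i)\mapsto(L_i^{p^{\nu_i}})$, preserves $f_\theta'$ and hence preserves $(B,\xa)$.

The same formula maps a chart $\cy_\bw$ to the stack $\cy'$ of tuples of $r_i'$-th roots of the $P_i$. The stack $\cy'$ is \'etale over $\cR_\bw$, which is smooth over $k$. So the irreducible components of $\cy'$ are disjoint, and $(B,\xa)$ extends from the locus of smooth curves to a locally constant function on $\cy'$. It therefore extends to a locally constant function on $\cy_\bw$. Hence irreducible components of $\Sbar_k$ with different $(B,\xa)$ do not meet.

Conversely, the map $\cs_k\to\cs'$ is proper. Each irreducible component with invariants $(B,\xa)$ thus surjects onto the corresponding component of $\cs'$. There are smooth curves of $p$-rank zero in every genus (\cite[Theorem~2.3]{FvdG} and~\cite[\S3]{AP}). Over such a curve, each fiber of $\cs_k\to\cs'$ is a single point. All the components with the given $(B,\xa)$ pass through one such point, so their union is connected.

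Finally, every subgroup of $A$ is generated by $m$ elements. The count for $g\ge m$ now follows from Lemma~\ref{lem:order}.\qed

\subsection{Examples}

\begin{example}
Let $g\ge2$. For one $r$-th root of $\omega(\sum a_jz_j)$, the group $A$ is generated by $J$ and has order $\gcd(2,r,a_1,\dots,a_n)$. For $p\nmid r$ we recover the one or two components of~\cite{Jar2}.
\end{example}

\begin{example}
For two fourth roots of $\omega$ in odd genus $g\ge3$, we have $A\simeq\Z/2\oplus\Z/4$, with $J$ generating the first factor. If $p\neq2$, there are $2+4+4=10$ components.

For three $\ell$-th roots of $\omega$, where $\ell$ is an odd prime dividing $g-1$ and $g\ge2$, we have $A\simeq\F_\ell^2$ and $J=0$. If $p\ne\ell$, there are $2\ell+2$ components. If $p=\ell$, the space is connected and has $\ell+3$ irreducible components.
\end{example}

\begin{example}\label{ex:spin}
For $m$ theta characteristics and $g\ge2$, we have $A=\F_2^m$ and $J=(1,\dots,1)$. If $p=2$, the space is connected, and its irreducible components correspond to the subspaces of $\F_2^m$ of dimension at most $g$.

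If $p\ne2$, the non-degenerate components of~\cite{Ser} are those with $B=A$. Put $b=m-1$, and let $a(b,j)$ be the number of alternating $b\times b$ matrices of rank $2j$ over $\F_2$. Each such matrix is the polar form of $2^m$ functions $F_\xa$, and exactly $4^j$ of these are more often $1$ than $0$. The number of non-degenerate components is therefore
\[
2^m\sum_{j\ge b-g}a(b,j)\ -\ 4^{\,b-g}\,a(b,b-g).
\]
For $(m,g)=(4,2)$, $(5,3)$ and $(6,3)$ this gives $84$, $1876$ and $41664$, in agreement with the table computed in~\cite{Ser}.
\end{example}

\appendix

\section{The standard model at a node}\label{app}

Let $R$ be an Artinian local ring with maximal ideal $\xm$ and algebraically closed residue field $k$, and let $t\in\xm$. Let $D$ be the strict henselization of $R[x,y]/(xy-t)$ at the origin. Write $R\{x\}$ for the strict henselization of $R[x]$ at the origin. Then $D=R\{x\}\oplus yR\{y\}$, because both sides are flat over $R$ and they agree modulo $\xm$.

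The first lemma is well known; see~\cite{Kat}.

\begin{lemma}\label{lem:coordinates}
Let $x',y'\in D$ satisfy $x'y'=t'\in\xm$. Suppose that modulo $\xm$ they generate the same ideals as $x$ and $y$ respectively. Then $x'=ux$ and $y'=vy$ for units $u,v\in D$ with $uv\in R$.
\end{lemma}

\begin{proof}
We use induction on the length of $R$. If $R=k$, the unit $u$ is prescribed only on one branch and $v$ only on the other. We can extend them so that $uv$ is constant.

In general, take an ideal $I\ne0$ with $\xm I=0$. By induction we may assume that $x'=x+\xi$, $y'=y+\eta$ and $t'=t+\delta$, with $\xi,\eta\in ID$ and $\delta\in I$. The relation $x\eta+y\xi=\delta$ forces $\delta=0$, $\xi=x\xi_1(x)$ and $\eta=y\eta_1(y)$, where $\xi_1$ and $\eta_1$ have coefficients in $I$. Take
\[
u=1+\xi_1(x)-\eta_1(y)+\eta_1(0),\qquad v=1+\eta_1(y)-\xi_1(x)+\xi_1(0).\qedhere
\]
\end{proof}

Fix $h\ge2$. For $\lambda\in R^\times$ and $\tau\in\xm$ with $\tau^h=\lambda t$, let $Z(\lambda,\tau)$ be the standard model over $D$ in the coordinates $x$ and $\lambda y$. The computation in part (2) below follows the treatment of torsion-free sheaves at a node in~\cite{Jar1} and~\cite[Appendix~A]{Ser}.

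\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item Every standard model of index $h$ over $D$, in any coordinates, whose first branch has parameter $x$ is isomorphic over $D$ to some $Z(\lambda,\tau)$.
\item The isomorphisms $Z(\lambda,\tau)\to Z(\lambda',\tau')$ over $D$, taken together with an isomorphism of the line bundles compatible with $\varphi$, correspond bijectively to the $\rho\in R^\times$ with $(\lambda',\tau')=(\rho^h\lambda,\rho\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:coordinates}, the coordinates are $ux$ and $vy$ with $\lambda=uv\in R^\times$. Replacing $s_0$ by $us_0$ gives the equations of $Z(\lambda,\tau)$. The two maps $\varphi$ then differ by the unit $u^{h-1}$.

(2) Each such $\rho$ gives an isomorphism by $s_0'=\rho s_0$ and $s_1'=s_1$. Different values of $\rho$ give different isomorphisms.

Conversely, take any isomorphism, and write $Z=Z(\lambda,\tau)$ and $\zeta=\lambda^{-1}\tau^{h-1}$. The equations of $Z$ are $xs_0=\tau s_1$ and $ys_1=\zeta s_0$. The groups $H^1(\co)$ and $H^1(\co(1))$ vanish on $Z\otimes k$. It follows that a line bundle on $Z$ is determined by its degree on the exceptional component, and that
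\[
H^0(Z,\co(1))=R\{y\}s_0\oplus R\{x\}s_1 .
\]
So the coordinates of the second model pull back to
\[
s_0'=(a_0+ya_1)s_0+b\,s_1,\qquad s_1'=c\,s_0+(d_0+xd_1)s_1,
\]
with $a_1,c\in R\{y\}$, $b,d_1\in R\{x\}$ and $a_0,d_0\in R$. The isomorphism preserves the two branches, so $a_0$ and $d_0$ are units. Put $\rho=a_0/d_0$.

Comparing the coefficients of $s_1$ in $xs_0'=\tau's_1'$ gives $\tau'=\rho\tau$ and $b=\tau'd_1$. Comparing the coefficients of $s_0$ in $ys_1'=\zeta's_0'$ gives $\zeta'=\rho^{-1}\zeta$ and $c=\zeta'a_1$. Using the equations of $Z$ once more, we find
\[
s_0'=a_0\,\varepsilon s_0,\qquad s_1'=d_0\,\varepsilon s_1,\qquad\text{where }\varepsilon=1+ya_1/a_0+xd_1/d_0 .
\]
Thus the isomorphism of schemes is $s_0'/s_1'=\rho\,s_0/s_1$.

The isomorphism of the line bundles sends $(s_1')^h$ to $\eta s_1^h$ for some $\eta\in D^\times$. Compatibility with $\varphi$ says that $\eta=1$ in $D[1/x]$ and that $\eta=\lambda'/(\rho^h\lambda)$ in $D[1/y]$. The Laurent expansions of an element of $D$ in $x$ and in $y$ have the same constant term. Hence $\lambda'=\rho^h\lambda$, and then $\eta=1$.
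\end{proof}

\end{document}
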